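\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{p}}}
\newcommand{\Br}{\operatorname{Br}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Improving Kaufman's estimate by adding scales]{Improving Kaufman's exceptional set estimate by adding scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
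Let $0<s<1$, and let $K\subset\R^2$ be a Borel set of positive length. Orponen showed that the directions in which $K$ has a projection of packing dimension at most $s$ form a set of Hausdorff dimension at most $s-\epsilon(s)$. This note gives a short, self-contained proof, with $\epsilon(s)=\min\{s,(1-s)^3/4\}$. The proof uses a bounded martingale and Schnirelmann's counting argument, and no sum-product theorem. It also covers projections of Hausdorff dimension at most $s$.
\end{abstract}

\maketitle

\section{Introduction}

In how many directions can a planar set have a small projection? The history of this question is surveyed in \cite{Fa}, and I recall only the part needed here.

For $e\in S^1$, write $\pi_e(z)=z\cdot e$. Let $K\subset\R^2$ be a Borel set with $\calH^1(K)>0$, and let $0<s<1$. Kaufman's refinement \cite{Ka} of Marstrand's theorem \cite{Mar} gives
\begin{equation}\label{kaufman}
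\Hd\{e\in S^1:\Hd\pi_e(K)\le s\}\le s.
\end{equation}
In 2016, Orponen \cite{O1} (see also \cite{O2}) lowered the right hand side to $s-\epsilon(s)$ for $1/2<s<1$, with the packing dimension $\Pd\pi_e(K)$ in place of $\Hd\pi_e(K)$. Orponen and Shmerkin \cite{OS1} later obtained such a gain in \eqref{kaufman} itself. The sharp bound $\max\{2s-1,0\}$ is due to Ren and Wang \cite{RW}, building on \cite{OS2}.

All these improvements rest on Bourgain's discretised projection theorem \cite{Bo}. The proof in \cite{O1} pigeonholes a special scale, finds a product-like set inside a tube, and applies the Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa theorems to reach a situation covered by Bourgain's theorem. The shortest proof of Bourgain's theorem that I know, by O'Regan, Shmerkin and Wang \cite{ORSW}, uses these two theorems again, together with an expansion estimate for sums of products.

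The purpose of this note is to prove Orponen's theorem with none of these tools. The only results on dimension that I quote are Frostman's lemma and the mass distribution principle.

\begin{thm}\label{main}
Let $0<s<1$ and $\epsilon:=\min\{s,(1-s)^3/4\}$. Every Borel set $K\subset\R^2$ with $\calH^1(K)>0$ satisfies
\[
\Hd\{e\in S^1:\Pd\pi_e(K)\le s\}\le\Hd\{e\in S^1:\Hd\pi_e(K)\le s\}\le s-\epsilon.
\]
\end{thm}

The first inequality holds because $\Hd\le\Pd$, so only the second needs proof. The statement is contained in \cite{RW}; the contribution here is the argument.

Several of its ideas have earlier sources. Comparing nearby directions inside a tube is central to \cite{O1}, and also to the work of Wu \cite{Wu}. The principle that a measure which is almost translation invariant must be spread out at the corresponding scale underlies Hochman's inverse theorem \cite{Ho}. Bourgain \cite{Bo} and Orponen \cite{O3} keep track of the scales at which sets branch, and the exponents in \cite{O3} have the same form as in Schnirelmann's inequality. Section \ref{prelim} uses Kaufman's double counting \cite{Ka}, and Section \ref{scales} adapts Schnirelmann's argument \cite{Sc}. The step that I have not seen elsewhere is Proposition \ref{key}.

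\subsection{Outline of the proof}
Fix a large integer $L$, and let ``scale $m$'' mean the length $L^{-m}$. To a typical point $z\in K$ and a typical exceptional direction $t$, I attach three sets of scales:
\begin{itemize}
\item $C$, the scales at which the set of directions branches near $t$;
\item $F$, the scales at which the fibre through $z$ branches near $z$;
\item $S$, the scales at which the projection is spread out near the image of $z$.
\end{itemize}
If \eqref{kaufman} were nearly sharp, then $C$ would have density at least about $s$, the set $F$ at least about $1-s$, and $S$ at most about $s$ (Section \ref{prelim}). The main point is that $S$ essentially contains the sumset $C+F$ (Section \ref{general}). Schnirelmann's argument then makes $S$ noticeably denser than $C$ (Section \ref{scales}), which is a contradiction.

Here is the informal reason why the sumset appears. Project the part of $K$ in a horizontal strip of height $L^{-j}$ containing $z$, and look at the result near the image of $z$, at scale about $i+j$. For most $(i,j)$, this picture hardly changes when the strip is made somewhat thinner, because a bounded martingale rarely moves. The thinner strip cannot distinguish two directions $t,t'$ at distance $L^{-i}$. So the original strip gives the same picture in both directions. Now take $z'$ on the $t$-fibre through $z$, at distance $L^{-j}$ from $z$. The images of $z$ and $z'$ coincide in direction $t$, and are $L^{-i-j}$ apart in direction $t'$. Hence the picture is almost invariant under a translation of length $L^{-i-j}$, and so it is spread out at the next coarser scales.

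\section{Preliminaries and Kaufman's argument}\label{prelim}

From now on, projections are parametrised by slopes: $\pi_t(x,y):=x+ty$ for $t\in[0,1)$. Given an integer $L\ge2$, put
\[
n:=L^{12}\quad\text{and}\quad\delta:=L^{-n}.
\]
The intervals $L^{-m}[k,k+1)$, $k\in\Z$, are the intervals of \emph{generation} $m$, and $I_m(x)$ is the one containing $x$. I write $[m]:=\{0,\dots,m-1\}$, and $|\cdot|$ denotes the cardinality of a finite set. Constants implicit in $\lesssim$ and $O(\cdot)$ never depend on $L$ or $n$. If $\mu$ is a measure on $\R^2$, then $\mu_t$ is its push-forward under $\pi_t$.

Theorem \ref{main} follows from an estimate at the single scale $\delta$.

\begin{thm}\label{discrete}
Let $0<\sigma<1$ and $\sigma<s<\sigma+(1-\sigma)^3/4$. Let $\mu$ and $\nu$ be Borel probability measures on $[0,1)^2$ and $[0,1)$ such that
\begin{equation}\label{frostman}
\mu(B(z,r))\lesssim r\quad\text{and}\quad\nu(B(t,r))\lesssim r^\sigma
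\end{equation}
for all balls. Then there is $\kappa>0$ such that the sets
\[
G_L:=\{(z,t):\mu_t(I_n(\pi_tz))\ge\delta^s\}
\]
satisfy $(\mu\times\nu)(G_L)\lesssim L^{-\kappa}$ for all $L\ge2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{discrete}]
Frostman's lemma \cite[Theorem 8.8]{Mat} says that a Borel set of positive $\calH^a$ measure contains the compact support of a probability measure giving mass $\lesssim r^a$ to all balls of radius $r$. Take such a measure $\mu$ for $K$, with $a=1$, and replace $K$ by its support. This can only enlarge the exceptional set.

Suppose that the theorem fails. Eight arcs of angle $\pi/4$ cover $S^1$. So, after applying a similarity, we may assume that $K\subset[0,1)^2$, and that
\[
E:=\{t\in[0,1):\Hd\pi_t(K)\le s\}
\]
has $\Hd E>\sigma$ for some $\sigma\in(s-\epsilon,s)$. The set $E$ is Borel: it is the intersection of the sets $\{t:\calH^{s+1/k}_\infty(\pi_t(K))<1/k\}$, $k\ge1$, which are relatively open since $K$ is compact. Hence $E$ carries a measure $\nu$ as in \eqref{frostman}. Since $s<\sigma+\epsilon$, we can choose
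\[
s<s''<s'<\sigma+(1-\sigma)^3/4.
\]

Apply Theorem \ref{discrete} with $s'$ in place of $s$ and $L=k^p$, $k\ge2$, where $p>1/\kappa$ is a fixed integer. Let $\delta_k$ be the corresponding values of $\delta$. By the Borel--Cantelli lemma and Fubini's theorem, there are $t\in E$ and a Borel set $K'\subset K$ with $\mu(K')>0$ such that $K'\times\{t\}$ is disjoint from $G_{k^p}$ for all large $k$. For these $k$, the push-forward of $\mu|_{K'}$ under $\pi_t$ gives mass at most $2\delta_k^{s'}$ to each interval of length $r\in(\delta_{k+1},\delta_k]$. As $\log\delta_{k+1}/\log\delta_k\to1$, this mass is at most $2r^{s''}$ for large $k$. The mass distribution principle gives $\Hd\pi_t(K)\ge s''>s$, contradicting $t\in E$.
\end{proof}

Fix $\sigma,s,\mu,\nu$ as in Theorem \ref{discrete}, and a parameter $\eta\in(0,1)$, to be chosen in Section \ref{scales}.

\begin{definition}
Let $\lambda$ be a finite Borel measure on $[0,1)$, and let $y\in[0,1)$. The set $\Br(\lambda,y)$ of \emph{branching scales} consists of those $j\in[n]$ for which
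\[
\lambda(\{y'\in I_j(y):|y'-y|\ge L^{-j-1}\})\ge\tfrac12\lambda(I_j(y)).
\]
\end{definition}

\begin{lemma}\label{cover}
For $0\le j\le n$ and $a\in\R$, the set $\{y:|\Br(\lambda,y)\cap[j]|\le a\}$ meets at most $6^nL^a$ intervals of generation $j$.
\end{lemma}

\begin{proof}
If $i\in[n]\setminus\Br(\lambda,y)$, then more than half of the mass of $I_i(y)$ lies at distance less than $L^{-i-1}$ from $y$. Two such points $y$ in one interval of generation $i$ are therefore less than $2L^{-i-1}$ apart. So these points meet at most three children of that interval. Consequently, for each $B\subset[j]$, the points with $\Br(\lambda,y)\cap[j]=B$ meet at most $3^jL^{|B|}$ intervals of generation $j$. There are $2^j$ choices of $B$.
\end{proof}

For $z=(x,y)\in[0,1)^2$ and $t\in[0,1)$, define a tube, a horizontal strip and a parallelogram containing $z$ by
\[
U(z,t):=\pi_t^{-1}(I_n(\pi_tz)),\quad V_j(z):=\R\times I_j(y),\quad R_j(z,t):=U(z,t)\cap V_j(z).
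\]
For a tube $U$, let $\lambda_U$ be the push-forward of $\mu|_U$ to the $y$-axis. The three sets of scales attached to $(z,t)$ are
\begin{gather*}
C:=\Br(\nu,t),\qquad F:=\Br(\lambda_{U(z,t)},y),\\
S:=\{m\in[n]:\mu_t(I_{m+1}(\pi_tz))\le L^{\eta/2-1}\mu_t(I_m(\pi_tz))\}.
\end{gather*}

\begin{proposition}\label{sizes}
Let $L^\eta\ge24$. Outside a set of $(\mu\times\nu)$-measure $\lesssim n2^{-n}$, every $(z,t)\in G_L$ satisfies
\begin{enumerate}
\item[(a)] $|C\cap[i]|\ge\sigma i-\eta n$ for $0\le i\le n$,
\item[(b)] $|F\cap[j]|\ge(1-\sigma)j-(s-\sigma)n-\eta n$ for $0\le j\le n$,
\item[(c)] $|S|\le(s+\eta)n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{cover} and \eqref{frostman}, the slopes violating (a) for a given $i$ have $\nu$-measure $\lesssim6^nL^{\sigma i-\eta n}L^{-\sigma i}\le4^{-n}$.

For (b), fix $j$, and let $\mathcal R_t$ be the partition of $[0,1)^2$ by the sets $R_j(z,t)$. If $z\neq w$ lie in the same member of $\mathcal R_t$, then $|\pi_t(z-w)|\le\delta$ and $|z-w|\le3L^{-j}$. The slopes $t\in[0,1)$ with $|\pi_t(z-w)|\le\delta$ lie in an interval of length $\lesssim\delta/|z-w|$. Using \eqref{frostman} and summing over dyadic annuli, we obtain Kaufman's estimate
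\begin{equation}\label{energy}
\begin{split}
\int\sum_{R\in\mathcal R_t}\mu(R)^2\,d\nu(t)
&\lesssim\iint_{|z-w|\le3L^{-j}}\frac{\delta^\sigma}{|z-w|^\sigma}\,d\mu(z)\,d\mu(w)\\
&\lesssim L^{-\sigma n-(1-\sigma)j}.
\end{split}
\end{equation}
Let $a$ be the right hand side of (b). For fixed $t$, the points $z$ with $(z,t)\in G_L$ lie in at most $L^{sn}$ tubes. By Lemma \ref{cover}, applied in each tube, those which violate (b) for our $j$ lie in at most $6^nL^{sn+a}$ members of $\mathcal R_t$. By Cauchy--Schwarz and \eqref{energy}, the offending pairs $(z,t)$ have measure
\[
\lesssim\big(6^nL^{sn+a}\cdot L^{-\sigma n-(1-\sigma)j}\big)^{1/2}=(6^nL^{-\eta n})^{1/2}\le2^{-n}.
\]
Now sum these bounds over $i$ and $j$.

Finally, (c) holds on all of $G_L$. Indeed, $L^{-sn}\le\mu_t(I_n(\pi_tz))\le L^{(\eta/2-1)|S|}$, so $|S|\le sn/(1-\eta/2)\le(s+\eta)n$.
\end{proof}

\section{Sets of scales}\label{scales}

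This section concerns arbitrary sets $C,F,S\subset[n]$. Call a pair $(i,j)\in C\times F$ \emph{bad} if
\[
i+j<n\quad\text{and}\quad\{i+j-1,\,i+j-2\}\not\subset S.
\]
The next proposition is a version of Schnirelmann's inequality which tolerates a few bad pairs.

\begin{proposition}\label{schnirelmann}
There is $\eta=\eta(\sigma,s)\in(0,1)$ such that, for $n\ge1/\eta$, any sets $C,F,S\subset[n]$ satisfying \textup{(a)--(c)} of Proposition \ref{sizes} have more than $\eta n^2$ bad pairs.
\end{proposition}

\begin{proof}
Write $\beta:=(1-\sigma)/2$ and $\gamma:=s-\sigma$, so that $\gamma<2\beta^3$ by assumption. Let $\eta=\theta^3$ with $\theta>0$ small, and suppose that there are at most $\theta^3n^2$ bad pairs. Implicit constants in this proof depend only on $\sigma$.

Delete from $C$ every $i$ which is the first coordinate of more than $\theta^2n$ bad pairs. At most $\theta n$ elements are lost, so (a) still holds with $2\theta n$ in place of $\eta n$. In particular, $i_0:=\min C=O(\theta n)$.

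Next, we find many points from which $F$ has density at least $\beta$. By (b),
\[
\varphi(j):=|F\cap[j]|-\beta j\ge\beta j-(\gamma+\theta)n,\qquad0\le j\le n.
\]
For each integer $0\le q\le\theta n$, let $j_q$ be the largest $j\le n$ with $\varphi(j)\le q$; it exists since $\varphi(0)=0$. Then
\[
j_q\le\ell:=(\gamma+2\theta)n/\beta,
\]
and $\ell<n/2$ for small $\theta$. As $\varphi$ increases by at most $1$ in each step, $q-1<\varphi(j_q)\le q$. So the numbers $j_q$ are distinct, and form a set $J$ with $|J|\ge\theta n$. By their maximality,
\begin{equation}\label{dense}
|F\cap[j,j+d)|>\beta d,\qquad j\in J,\quad1\le d\le n-j.
\end{equation}
In particular, $J\subset F$.

Put $N:=\lfloor n-\ell\rfloor$. For $i_0\le m<N$, let $i(m)$ be the largest element of $C$ not exceeding $m$. For $j\in J$, define
\[
p_j(m):=\begin{cases}(m,\,j),&m\in C,\\(i(m),\,j+m-i(m)-1),&m\notin C.\end{cases}
\]
The coordinates of $p_j(m)$ add up to $m+j$ or $m+j-1$, and $m+j<n$. Hence
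\begin{equation}\label{lands}
m+j-2\in S\quad\text{whenever $p_j(m)$ lies in $C\times F$ and is not bad.}
\end{equation}
For fixed $m$, the pairs $p_j(m)$, $j\in J$, are distinct and have the same first coordinate, so at most $\theta^2n$ of them are bad. By averaging, we can fix $j\in J$ such that $p_j(m)$ is bad for at most $\theta n$ values of $m$.

If $m\in C$, then $p_j(m)\in C\times F$. The remaining integers in $[i_0,N)$ split into maximal runs $\{i+1,\dots,i+d\}$ with $i\in C$. On such a run, the second coordinate of $p_j(m)$ ranges over the integers in $[j,j+d)$. By \eqref{dense}, at least $\beta d$ of these pairs lie in $C\times F$. Now \eqref{lands} and (a) give
\begin{align*}
|S|+\theta n&\ge|C\cap[N]|+\beta\,(N-i_0-|C\cap[N]|)\\
&\ge(\sigma+\beta(1-\sigma))N-O(\theta n).
\end{align*}
Inserting (c) and the value of $N$, and dividing by $n$, we get
\[
\sigma+\gamma\ge(\sigma+2\beta^2)(1-\gamma/\beta)-O(\theta).
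\]
This rearranges to $\gamma(\sigma+\beta+2\beta^2)\ge2\beta^3-O(\theta)$. Since $\sigma+\beta+2\beta^2\le\sigma+2\beta=1$, it contradicts $\gamma<2\beta^3$ when $\theta$ is small enough.
\end{proof}

\section{General measures}\label{general}

Return to the sets $C,F,S$ of Section \ref{prelim}, now attached to a random pair $(Z,T)$ with law $\mu\times\nu$. Let $\calB$ be their set of bad pairs. It remains to show that $\calB$ is usually small. This does not use \eqref{frostman}, and the implicit constants in the proof are absolute.

\begin{proposition}\label{key}
$\EE|\calB|\lesssim L^{-\eta/2}n^2$.
\end{proposition}

The proof takes four steps.

\subsection{A martingale}
Let $\psi$ be the probability density on $\R$ proportional to $1/(1+u^2)$, and let $g(u):=\arctan(Lu)$. Then $|g|\le2$, $0<g'\le L$ and $|\psi'|\le\psi$. The last inequality gives
\begin{equation}\label{harnack}
\psi(u+h)\le e^{|h|}\psi(u),\qquad u,h\in\R.
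\end{equation}
Write $\|f\|:=\int|f|\psi$ and $\tau_hf:=f(\cdot+h)$. Thus $\|\tau_hf\|\le e^{|h|}\|f\|$.

Fix $m\in[n]$. For $j\ge0$, $t\in[0,1)$ and $z$ with $\mu(V_j(z))>0$, define a smooth function $b_j(z,t)\colon\R\to[-2,2]$ by
\begin{equation}\label{defb}
b_j(z,t)(u):=\frac{\int_{V_j(z)}g(v)\psi(v)\,d\mu}{\int_{V_j(z)}\psi(v)\,d\mu},\qquad v(w):=u+L^m\pi_t(z-w).
\end{equation}
This is the ``picture'' from the outline. It has the following stability property.
\begin{itemize}
\item[($*$)] If $v$ is changed by at most $L^{-7}$ at each point of $V_j(z)$, then the quotient in \eqref{defb} changes by $O(L^{-6})$.
\end{itemize}
Indeed, $g(v)$ changes by at most $L^{-6}$, and by \eqref{harnack} each weight $\psi(v)$ changes by a factor $1+O(L^{-7})$.

Fix $t$. Let $\xi$ be a random variable with density $\psi$, independent of $Z$, and put $W:=L^m\pi_tZ+\xi$. Given $Z=w$, the variable $W$ has density $\psi(\cdot-L^m\pi_tw)$. So, by Bayes' formula,
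\[
b_j(Z,t)(\xi)=\EE[\,g(\xi)\mid W,\,V_j(Z)\,].
\]
The strips are nested, so this is a martingale in $j$, bounded by $2$. Its increments are orthogonal, whence
\[
\sum_{j\ge0}\EE\,|b_{j+6}(Z,t)(\xi)-b_j(Z,t)(\xi)|^2\lesssim1.
\]
Integrating in $t$ and applying Cauchy--Schwarz, we find that
\begin{equation}\label{rare}
\Delta(j,m):=\EE\,\|b_{j+6}(Z,T)-b_j(Z,T)\|\quad\text{satisfies}\quad\sum_{j\in[n]}\Delta(j,m)\lesssim\sqrt n.
\end{equation}

\subsection{Two points and two slopes}
In this step and the next, fix $i,j\in[n]$ with $2\le i+j\le n-6$, and let $m\in\{i+j-1,\,i+j-2\}$.

Given $(Z,T)$, choose independently
\begin{itemize}
\item $T'$ according to $\nu$ conditioned on $I_i(T)$, and
\item $Z'$ according to $\mu$ conditioned on $R_j(Z,T)$.
\end{itemize}
Resampling within the cells of a partition preserves a measure. Hence $T'$ has law $\nu$, and conditionally on $(T,T')$, both $Z$ and $Z'$ have law $\mu$. So each of the pairs $(Z,T)$, $(Z,T')$, $(Z',T)$ and $(Z',T')$ has law $\mu\times\nu$. Let $Y,Y'$ be the second coordinates of $Z,Z'$, and put
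\[
h:=L^m(T'-T)(Y'-Y),\qquad\text{so that}\quad|h|\le L^{m-i-j}\le1/L.
\]
For random functions $f_1,f_2$, write $f_1\approx f_2$ if $\EE\|f_1-f_2\|\lesssim\Delta(j,m)+L^{-6}$.

First, we change the slope. If $w\in V_{j+6}(Z)$, then
\[
L^m|\pi_T(Z-w)-\pi_{T'}(Z-w)|\le L^{m-i-j-6}\le L^{-7}.
\]
By ($*$) and the definition of $\Delta(j,m)$,
\begin{equation}\label{slope}
b_j(Z,T)\approx b_{j+6}(Z,T)\approx b_{j+6}(Z,T')\approx b_j(Z,T').
\end{equation}
The same holds with $Z'$ in place of $Z$.

Second, we change the point. We have $V_j(Z')=V_j(Z)$, and
\[
L^m\pi_{T'}(Z'-Z)-h=L^m\pi_T(Z'-Z),
\]
where the right hand side is at most $L^{m-n}\le L^{-7}$ in absolute value. So ($*$) gives
\begin{equation}\label{point}
b_j(Z',T)\approx b_j(Z,T)\quad\text{and}\quad b_j(Z',T')\approx\tau_hb_j(Z,T').
\end{equation}
Using \eqref{slope} and \eqref{point} alternately, we conclude that
\begin{equation}\label{periodic}
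\tau_hb_j(Z,T)\approx\tau_hb_j(Z,T')\approx b_j(Z',T')\approx b_j(Z',T)\approx b_j(Z,T).
\end{equation}

\subsection{Spikes}
Let $x_I$ denote the left endpoint of an interval $I$, and let $A$ be a large absolute constant. Call $(z,t)$ a \emph{spike} if the strip $V=V_j(z)$ and the interval $I=I_{m+1}(\pi_tz)$ satisfy
\begin{equation}\label{spike}
\mu(V\cap\pi_t^{-1}(I))>\frac AL\int_V\psi(L^m(x_I-\pi_tw))\,d\mu(w).
\end{equation}
I claim that at a spike, the function $b:=b_j(z,t)$ satisfies $b'\ge1$ on $[-2/L,2/L]$. Let $\langle\cdot\rangle$ denote the average over $V$ with respect to $\psi(v)\,d\mu$. Differentiating \eqref{defb},
\[
b'(u)=\langle g'(v)\rangle+\Big\langle g(v)\frac{\psi'(v)}{\psi(v)}\Big\rangle-\langle g(v)\rangle\Big\langle\frac{\psi'(v)}{\psi(v)}\Big\rangle\ge\langle g'(v)\rangle-4.
\]
Let $|u|\le2/L$. On $\pi_t^{-1}(I)$ we have $|v|\le3/L$, so $g'(v)\psi(v)\gtrsim L$ there. Moreover, $v(w)$ differs from $L^m(x_I-\pi_tw)$ by at most $3/L$ for every $w$. By \eqref{harnack}, the integral $\int_V\psi(v)\,d\mu$ is thus comparable to the one in \eqref{spike}. Since $g'>0$, it follows that $\langle g'(v)\rangle\gtrsim A$. This proves the claim for a suitable $A$.

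Consequently, if $(Z,T)$ is a spike, then $|\tau_hb-b|\ge|h|$ on $[-1/L,1/L]$, and
\[
\|\tau_hb_j(Z,T)-b_j(Z,T)\|\gtrsim|h|/L.
\]
Suppose also that $i\in C$ and $j\in F$. By the definition of branching scales, the inequalities $|T'-T|\ge L^{-i-1}$ and $|Y'-Y|\ge L^{-j-1}$ both hold with probability at least $1/4$, conditionally on $(Z,T)$. When they do, $|h|\ge L^{m-i-j-2}\ge L^{-4}$. Comparing with \eqref{periodic}, we obtain
\begin{equation}\label{case1}
\PP(i\in C,\ j\in F,\ (Z,T)\text{ is a spike})\lesssim L^5\Delta(j,m)+L^{-1}.
\end{equation}

To handle the other case, fix $t$. Call an interval of generation $m+1$ \emph{heavy} if its $\mu_t$-measure exceeds $L^{\eta/2-1}$ times that of its parent. Thus $m\notin S$ exactly when $I_{m+1}(\pi_tz)$ is heavy. Each interval of generation $m$ has at most $L^{1-\eta/2}$ heavy children, so the decay of $\psi$ gives
\[
\sum_{I\text{ heavy}}\psi(L^m(x_I-x))\lesssim L^{1-\eta/2},\qquad x\in\R.
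\]
Sum $\mu(V\cap\pi_t^{-1}(I))$ over all strips $V$ of generation $j$ and heavy intervals $I$ for which \eqref{spike} fails. The result is at most
\[
\frac AL\int\sum_{I\text{ heavy}}\psi(L^m(x_I-\pi_tw))\,d\mu(w)\lesssim L^{-\eta/2}.
\]
Integrating in $t$ yields
\begin{equation}\label{case2}
\PP(m\notin S,\ (Z,T)\text{ is not a spike})\lesssim L^{-\eta/2}.
\end{equation}

\subsection{Counting bad pairs and finishing the proof}
By \eqref{case1} and \eqref{case2}, whenever $2\le i+j\le n-6$,
\[
\PP((i,j)\in\calB)\lesssim L^5\big(\Delta(j,i+j-1)+\Delta(j,i+j-2)\big)+L^{-\eta/2}.
\]
There are only $O(n)$ other pairs with $i+j<n$. Summing over $(i,j)$, and using \eqref{rare} and $\sqrt n=L^6$, we get
\[
\EE|\calB|\lesssim n+L^5n\sqrt n+L^{-\eta/2}n^2\lesssim L^{-\eta/2}n^2.
\]
This proves Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{discrete}]
Take $\eta$ from Proposition \ref{schnirelmann}. We may assume that $L$ is large. By Propositions \ref{sizes} and \ref{schnirelmann}, every $(z,t)\in G_L$ outside a set of measure $\lesssim n2^{-n}$ has more than $\eta n^2$ bad pairs. Proposition \ref{key} and Markov's inequality now give
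\[
(\mu\times\nu)(G_L)\lesssim n2^{-n}+\eta^{-1}L^{-\eta/2}\lesssim L^{-\eta/2}.
\]
Theorem \ref{discrete} follows with $\kappa=\eta/2$, and with it Theorem \ref{main}.
\end{proof}

\end{document}
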